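\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textsc{#1}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.}\ }{\hfill$\square$\par\medskip}
\begin{document}
\title{Algebraic differential equations whose meromorphic solutions have small differential order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} Let $f$ be a meromorphic function with many poles. If
$f,f',\dots,f^{(l)}$ and one higher derivative $f^{(k)}$ are algebraically dependent, then,
however large $k$ may be, $f$ satisfies an autonomous algebraic differential equation of order
at most $l+2$, and of order at most $l+1$ when $k-l$ is odd. This extends the theorem of Briot
and Bouquet to equations with intermediate derivatives. For equations with a leading term $f^d$
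we also prove an inequality for the Fuchs indices at which a meromorphic solution has free
coefficients. It gives the bound $l+1$ for all large $k$, except possibly for solutions with
$T(r,f)=O(r)$.

\section{Introduction}

Let $W$ be the class of elliptic functions, rational functions, and rational functions of one
exponential $e^{cz}$. By the theorem of Briot and Bouquet, these are exactly the functions
meromorphic in $\C$ which satisfy an autonomous algebraic differential equation of first order.
A relation $P(f,f^{(k)})=0$ of higher order yields no other functions with a pole. This was
shown by Picard for $k=2$, by Eremenko [3] for odd $k$, and by Eremenko, Liao and Ng [5] for
all $k$. Recently Eremenko, Ng and Zhang [6] and Marques [11] showed that entire solutions are
also in $W$ or satisfy a linear equation.

Much less is known once intermediate derivatives are admitted. The usual method [4] needs the
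equation to have only finitely many formal Laurent series solutions, and it fails when a Fuchs
index leaves a coefficient free. For $f^{(k)}=f^{(j_1)}\cdots f^{(j_d)}$, Gallagher [7] replaced
finiteness by a rotational symmetry of the series. With the pole multiplicity fixed, all
$j_i\le l$ and $k\to\infty$, he proved that almost none of these equations has a solution
outside $W$.

\medskip
We consider all equations of the form
\begin{equation}\label{main}
P(f,f',\dots,f^{(l)},\Lambda f)=0,\qquad \Lambda f=f^{(k)}+b_{k-1}f^{(k-1)}+\dots+b_0f,
\end{equation}
where $k>l\ge0$, the $b_j$ are constants and $P$ is any nonzero polynomial over $\C$. The
\emph{differential order} of $f$ is the least $n$ for which $f,f',\dots,f^{(n)}$ are
algebraically dependent over $\C$. It is the transcendence degree of $\C(f,f',\dots)$, and $W$
consists of the meromorphic functions with $n\le1$. Every function with $n\le l+1$ satisfies an
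equation \eqref{main} for every $\Lambda$. So the analogue of the theorem of Briot and Bouquet
is a converse to this remark.

We say that a transcendental meromorphic $f$ has \emph{many poles} if
$\overline N(r,f)\neq S(r,f)$. Here $\overline N$ counts distinct poles, and $S(r,f)$ stands for
a quantity which is $o(T(r,f))$ as $r\to\infty$ off a set of finite measure.

\begin{stmt}{Theorem A}
Each meromorphic solution of \eqref{main} with many poles has differential order at most $l+2$.
If $k-l$ is odd, its differential order is at most $l+1$.
\end{stmt}

Thus for odd $k-l$ the solutions with many poles of the equations \eqref{main} are exactly
those of the autonomous equations of order $l+1$, and $\Lambda$ plays no role. For $l=1$ and
even $k$, for example, a solution is in $W$ or falls under Guillot's structure theorem [8] for
second order equations.

Order $l+2$ does occur. A solution of Painlev\'e's equation $f''=6f^2+z$ satisfies
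$f'''=12ff'+1$, and has differential order $3$ by [14]. Some hypothesis on the poles is needed,
since the equations $f^{(k)}=f$ have solutions of unbounded differential order.

The hypothesis is often automatic. Zhang and Liao [16] proved that an algebraic differential
equation with just one term of top degree has no transcendental meromorphic solution with
$N(r,f)=S(r,f)$. For such an equation the multiplicities of the poles are bounded, because the
top term would otherwise dominate at a pole. Rational functions have $n\le 1$, so we obtain:

\begin{stmt}{Corollary}
If \eqref{main}, written as a polynomial in $f,\dots,f^{(k)}$, has just one term of top degree,
then the bounds of Theorem A hold for all its meromorphic solutions.
\end{stmt}

This includes every one of Gallagher's equations. It also includes every travelling wave
equation $\Lambda f=Q(f,\dots,f^{(l)})$ in which $Q$ is nonlinear with one term of top degree.

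\medskip
When $k-l$ is even, the Laurent series may have one extra free coefficient, far out in the
series, and no local argument of ours excludes it. For $l=0$ it was fixed in [5] by means of a
first integral, which is not available in general. Our substitute is a global inequality.

Let $m\ge1$ and $d\ge2$ be integers, put $k=(d-1)m$, and give $f^{(j)}$ the weight $m+j$. Consider
\begin{equation}\label{B}
f^{(k)}=H(f,f',\dots,f^{(k-1)}),
\end{equation}
where \emph{each term of the polynomial $H$ has weight at most $dm$, and $f^d$ occurs in $H$}.
The stationary equations of Fisher, Kuramoto--Sivashinsky, Swift--Hohenberg and the
Korteweg--de Vries hierarchy have this form. Let $H_0$ be the sum of the terms of weight $dm$.
A \emph{balance} is a number $c\ne0$ for which $cz^{-m}$ solves $f^{(k)}=H_0$. Its
\emph{indices} are the numbers $s$ for which $z^{s-m}$ solves the linearization of $f^{(k)}=H_0$
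at $cz^{-m}$.

\begin{stmt}{Theorem B}
Let $f$ be a transcendental meromorphic solution of \eqref{B}, of differential order $n$.
Suppose that $H=H_0$, or that $T(r,f)\neq O(r)$. Then some balance has positive integer indices
$s_1<\dots<s_{n-1}$ with
\begin{equation}\label{fuchs}
s_1+\dots+s_{n-1}\le nm+1+\binom n2 .
\end{equation}
\end{stmt}

The right side of \eqref{fuchs} does not depend on the order of the equation. Equality holds for
the solution $e^{-2z}\wp(e^{-z};0,1)$ of $f''=6f^2-5f'-6f$ found in [1], where $n=m=2$ and
$s_1=6$. Combined with the proof of Theorem A, the inequality leads to:

\begin{stmt}{Theorem C}
In the situation of Theorem B, suppose that $H_0$ involves only $f,\dots,f^{(l)}$, where $l<k$.
Then $n\le l+1$ provided $k>l(m+1)+2$. Whatever $m$ is, $n\le l+1$ also holds if $l=1$ and
$k\ge4$, and if $l\ge2$ and $k\ge(l+1)^3$.
\end{stmt}

Three cases are left open. We do not treat solutions of \eqref{main} with few poles. We do not
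remove the alternative $T(r,f)=O(r)$ when $H\ne H_0$. And outside the class \eqref{B} we do not
improve $l+2$ to $l+1$ for large even $k-l$. In particular, for $l=0$ the results of [5, 6, 11]
are stronger than Theorem A. Its interest lies in $l\ge1$.

Sections 2 and 3 prepare a generic Laurent series for $f$. They use the recursion of Hurwitz [10]
and the auxiliary polynomials of transcendence theory. Building differential equations from
Laurent series is also the idea of the subequation method of Musette and Conte [13]. Section 5
uses Zalcman's rescaling [15]. Inequality \eqref{fuchs} is modelled on the Fuchs relation for
linear equations, and is akin to the inequality of McQuillan [12] and Brunella [2] for the normal
bundle of a foliation on a surface. Theorems A, B and C use nothing from these papers without
proof.

\section{Laurent series at a thick set of poles}

We use the following facts about a transcendental meromorphic $f$. For proofs, see [9].

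\medskip\noindent
(i) $m(r,f^{(j)}/f)=S(r,f)$. Hence $T(r,f^{(j)})=O(T(r,f))$ off a set of finite measure.

\noindent
(ii) If $Q$ is a polynomial of degree at most $N$ in $f,\dots,f^{(j)}$ and $Q(f)\not\equiv0$, then
$N(r,1/Q(f))\le N\sum_{i\le j}T(r,f^{(i)})+O(1)$.

\noindent
(iii) $T(r,f)$ is a convex function of $\log r$, and $T(r,f)/\log r\to\infty$.

\medskip
In this section and the next, $f$ is transcendental and has finite differential order $n$. Choose
a relation $E(f,\dots,f^{(n)})=0$ of least degree in $f^{(n)}$, and put
$E_j=\partial E/\partial f^{(j)}$. Then $E_n(f)\not\equiv0$, so all derivatives of $f$ lie in
$K=\C(f,\dots,f^{(n)})$.

Fix a sequence $\mathcal R$ of radii tending to $\infty$ along which $T(r,f^{(j)})=O(T(r,f))$ for
$j\le n$, and hence for each $j$. For a set $\Pi$ of poles, with counting function
$\overline N(r,\Pi)$, put
$$\delta(\Pi)=\limsup_{r\in\mathcal R}\ \overline N(r,\Pi)/T(r,f).$$
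Call $\Pi$ \emph{thin} if $\delta(\Pi)=0$, and \emph{thick} otherwise. The function $\delta$ is
subadditive. So finite unions of thin sets are thin, and removing a thin set does not change
$\delta$. By (i), if $f$ has many poles then $\mathcal R$ can be chosen so that the set of all
poles is thick.

By (ii), if $Q(f)\not\equiv0$ vanishes to order at least $M$ at each point of $\Pi$, then
\begin{equation}\label{fmt}
M\,\delta(\Pi)\le C_0\deg Q,
\end{equation}
where $C_0$ depends only on $f$, $\mathcal R$ and the highest derivative allowed in $Q$.

At a pole $p$ of multiplicity $m$ we write $f(p+\zeta)=\sum_{j\ge0}a_j(p)\zeta^{j-m}$. We put
$(x)_j=x(x-1)\cdots(x-j+1)$ and $(x)_0=1$.

\begin{stmt}{Lemma 1}
Each thick set of poles has a thick subset $\Pi$, consisting of poles of one multiplicity $m$, with
the following properties. There are an irreducible affine variety $S$, a map $\pi:\Pi\to S$, and a
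formal series
$$F=\sum_{j\ge0}c_j\zeta^{j-m},\qquad c_0\ne0,$$
whose coefficients lie in the field $L=\C(S)$ and generate it, such that:

\noindent
(a) each proper subvariety of $S$ has thin preimage under $\pi$;

\noindent
(b) for each $j$, $a_j(p)=c_j(\pi(p))$ for all $p\in\Pi$ outside a thin set;

\noindent
(c) the products $c_{j_1}\cdots c_{j_e}$ with $e\le M$ and $j_1+\dots+j_e\le M$ span a space over
$\C$ of dimension $O((M\log M)^{g})$, where $g=\dim S$.
\end{stmt}

\begin{pf}
The poles of multiplicity at least $M$ form a set with $\delta\le1/M$. By \eqref{fmt}, those at
which $\ord E_n(f)\ge M$ form a set with $\delta=O(1/M)$. So we can pass to a thick subset $\Pi$
on which both the multiplicity $m$ and the number
$$\mu=\min_j\,(\ord_p E_j(f)-j)$$
are constant. Let $\alpha_j$ be the coefficient of $\zeta^{\mu+j}$ in $E_j(f)$, and put
$I(x)=\sum_j\alpha_j\,(x)_j$. The $\alpha_j$ are fixed polynomials in $a_0,\dots,a_{J_0}$ for some
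$J_0$, and at no point of $\Pi$ do they all vanish.

Call a thick set \emph{prime at level $J$} if $(a_0,\dots,a_J)$ maps it into an irreducible variety
whose proper subvarieties all have thin preimages. Every thick subset of $\Pi$ contains such a set:
take the preimage of a minimal closed subvariety of $\C^{J+1}$ with thick preimage.

Shrink $\Pi$ so that it is prime at level $J_0$. Then $I$ is a nonzero polynomial over the function
field of the corresponding variety. Take $J\ge J_0$ so large that $I(x)\neq0$ in this field for all
integers $x>t$, where $t=J-m$, and large enough for the next paragraph. Shrink $\Pi$ again so that
it is prime at level $J$, with variety $S$ and map $\pi=(a_0,\dots,a_J)$. This gives (a). The variety
$S$ dominates the earlier one, so $I_i:=I(t+i)$ is nonzero in $L$ for each $i\ge1$.

Write $f=f_J+\zeta^tv$, where $f_J=\sum_{j\le J}a_j\zeta^{j-m}$ and
$v=\sum_{i\ge1}a_{J+i}\zeta^i$. With $\theta=\zeta\,d/d\zeta$, the $j$-th derivative of $\zeta^tv$
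is $\zeta^{t-j}(\theta+t)_jv$. Expand $E(f)=0$ by Taylor's formula at $f_J$. The partial derivatives
of $E$ at $f_J$ have poles of order bounded independently of $J$ and $p$. Hence, for large $J$, the
terms of degree at least $2$ in $v$ carry the factor $\zeta^{t+\mu+1}$, and
$E_j(f_J)=\alpha_j\zeta^{\mu+j}+O(\zeta^{\mu+j+1})$. Since $v=O(\zeta)$, it follows that
$E(f_J)=O(\zeta^{t+\mu+1})$. Dividing by $\zeta^{t+\mu}$ gives
\begin{equation}\label{rec}
I(\theta+t)\,v=\zeta\,G(\zeta,v,\theta v,\dots,\theta^nv).
\end{equation}
Here $G$ is a polynomial whose coefficients are polynomials in $a_0,\dots,a_J$, the same for all
$p\in\Pi$.

Let $c_0,\dots,c_J$ be the coordinate functions on $S$, and define $c_{J+1},c_{J+2},\dots$ in $L$
by \eqref{rec}. Thus $I_ic_{J+i}$ is a linear combination of terms
$\gamma\,c_{J+i_1}\cdots c_{J+i_e}$, where $\gamma$ is a coefficient of $G$, each $i_\nu\ge1$, and
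$i_1+\dots+i_e\le i-1$. Each $I_i$ vanishes only on a thin subset of $\Pi$, so (b) follows by
induction.

Let $B$ bound the degrees in $c_0,\dots,c_J$ of the $I_i$ and of the coefficients of $G$. By
induction, $c_{J+i}$ is a sum of fractions whose numerators are polynomials in $c_0,\dots,c_J$ of
degree at most $Bi$, and whose denominators are products of factors $I_u$, with each $u$ occurring
at most $i/u$ times. So a product as in (c), multiplied by
$\prod_{u\le M}I_u^{\lfloor M/u\rfloor}$, is a polynomial in $c_0,\dots,c_J$ of degree
$O(M\log M)$. The polynomials of degree at most $D$ on $S$ span a space of dimension $O(D^g)$.
This proves (c).
\end{pf}

\section{The linearized equation}

Let $\Pi$, $L$ and $F$ be as in Lemma 1. A prime on an element of $L((\zeta))$ denotes $d/d\zeta$.

\begin{stmt}{Lemma 2}
The substitution $f\mapsto F$ embeds the differential field $K$ in $L((\zeta))$. If $h\in K$ has
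image $h(F)$, then each Laurent coefficient of $h$ at $p\in\Pi$ is, outside a thin set, the value
at $\pi(p)$ of the corresponding coefficient of $h(F)$. Moreover $g\ge n-1$.
\end{stmt}

\begin{pf}
Let $Q$ be a differential polynomial. Each coefficient of $Q(F)$ involves only finitely many $c_j$.
By (b), its value at $\pi(p)$ is the corresponding coefficient of $Q(f)$ at $p$, outside a thin
set. If $Q(f)\equiv0$, then (a) gives $Q(F)=0$. If $Q(f)\not\equiv0$ and $Q(F)=O(\zeta^M)$, then
$Q(f)$ vanishes to order at least $M$ on $\Pi$ less a thin set, so \eqref{fmt} holds. In particular
$Q(F)\ne0$. This gives the embedding. By (a), the leading coefficient of a nonzero $Q(F)$ vanishes
only on a thin set, so the statement on coefficients passes to quotients.

Suppose that $g\le n-2$. Let $Q$ range over the polynomials of degree at most $N$ in
$f,\dots,f^{(n-1)}$, a space of dimension at least $N^n/n!$. Fix an integer $A>C_0/\delta(\Pi)$,
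and put $M=(A+m+n)N$. Since $Q(F)$ has order at least $-(m+n)N$, the condition
$Q(F)=O(\zeta^{AN})$ asks that at most $M$ coefficients vanish. Each of them depends linearly on
$Q$ and lies in the space described in (c). So the condition amounts to
$$O\bigl(M(M\log M)^g\bigr)=o(N^n)$$
linear equations over $\C$. For large $N$ they have a solution $Q\ne0$. Then $Q(f)\not\equiv0$,
because $f,\dots,f^{(n-1)}$ are algebraically independent. Now \eqref{fmt} gives
$AN\delta(\Pi)\le C_0N$, contrary to the choice of $A$.
\end{pf}

For a differential polynomial $Q$, its \emph{linearization} at $F$ is the operator
$$y\mapsto\sum_j\frac{\partial Q}{\partial f^{(j)}}(F)\,y^{(j)},$$
and likewise at $f$. A nonzero linear differential operator over $L((\zeta))$ sends $\zeta^x$ to
$I(x)\zeta^{x+\mu}+\cdots$ for some integer $\mu$ and some nonzero polynomial $I$, its
\emph{indicial polynomial}. The order of each nonzero solution in $L((\zeta))$ is a root of $I$.

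\begin{stmt}{Lemma 3}
There are series $Y_0,\dots,Y_{n-1}$ in $L((\zeta))$, of orders
$$-m-1=x_0<x_1<\dots<x_{n-1},$$
which solve the linearization at $F$ of every autonomous algebraic differential equation satisfied
by $f$. If $c_0\in\C$, then $x_i\ge i-m$ for $i\ge1$.
\end{stmt}

\begin{pf}
The derivations $\partial$ of $L$ over $\C$ form an $L$-space of dimension $g$. They act on
$L((\zeta))$ coefficient by coefficient, and commute with $d/d\zeta$. If $Q(f)\equiv0$, then
$Q(F)=0$. Applying $\partial$ or $d/d\zeta$ shows that $\partial F$ and $F'$ solve the
linearization of $Q$.

The map $\partial\mapsto\partial F$ is injective, since the $c_j$ generate $L$. So its image has a
basis $Y_1,\dots,Y_g$ of strictly increasing orders. These orders are at least $-m$, and at least
$1-m$ if $c_0\in\C$. Put $Y_0=F'$, of order $-m-1$. The $g+1$ series $Y_i$ are independent solutions
of the linearization of $E$, which has order $n$. Hence $g+1\le n$, and equality holds by Lemma 2.
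\end{pf}

\noindent\textsc{Remark} For Gallagher's equations, Lemma 3 shows that $n-1$ is at most the number
of positive integer roots of the polynomial $p$ of [7], whatever their greatest common divisor.

\section{Integer roots; Proof of Theorem A}

The indicial polynomials which arise from \eqref{main} may have degree $k$, but they have few
integer roots.

\begin{stmt}{Lemma 4}
Let $k>l\ge0$. Let $I(x)=\alpha\,(x)_k+a(x)$ be a nonzero polynomial over a field of characteristic
$0$, with $\deg a\le l$. Suppose that $I$ vanishes at integers $x_0<\dots<x_{n-1}$, where $x_0<0$.
Then $n\le l+2$. If $n=l+2$, then $k-l$ is even, and at least one of the following holds:

\noindent
(a) $x_0+x_{l+1}\ge k-1$;

\noindent
(b) $l\ge1$, $x_l\ge k/2$ and $x_{l+1}\ge k$.
\end{stmt}

\begin{pf}
For a finite set $X$ of integers, let $[X]$ be the divided difference of $(x)_k$ on $X$. We first
show that if $X=\{y_0<\dots<y_u\}$ and $u\le k$, then
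\begin{equation}\label{spline}
[X]=\binom ku\sum_{t=y_0}^{y_u-u}w_t\,(t)_{k-u},\qquad\text{with all } w_t\ge0\text{ and } w_{y_0}>0.
\end{equation}
If the $y_i$ are consecutive, this is the formula for the $u$-th difference of $(x)_k$. Otherwise
adjoin to $X$ a new integer $y$ between $y_0$ and $y_u$, and call the result $Z$. By the recursion
for divided differences, $[Z\setminus\{b\}]$ is an affine function of $b\in Z$. So
$[X]=[Z\setminus\{y\}]$ is a combination, with positive weights, of $[Z\setminus\{y_u\}]$ and
$[Z\setminus\{y_0\}]$. Induction on $y_u-y_0$ gives \eqref{spline}.

On the integers, $(t)_q$ vanishes for $0\le t<q$, is positive for $t\ge q$, and has the sign
$(-1)^q$ for $t<0$. Therefore \eqref{spline} shows:
\begin{align}
&\text{if $k-u$ is even, then $[X]\ge0$, and $[X]>0$ when $y_0<0$;}\label{even}\\
&\text{if $k-u$ is odd, $y_0<0$ and $y_u<k$, then $[X]<0$.}\label{odd}
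\end{align}

If $\alpha=0$, then $n\le l$. So let $\alpha\neq0$ and $n\ge l+2$. Since $\deg a\le l$, we have
$[X]=0$ for every set $X$ of at least $l+2$ of the $x_i$. By \eqref{even} with
$X=\{x_0,\dots,x_{l+1}\}$, the number $k-l-1$ is odd. So $k-l-2$ is even and nonnegative, and
\eqref{even} with $u=l+2$ shows that $n=l+2$. By \eqref{odd}, $x_{l+1}\ge k$.

Put $\tilde x_i=k-1-x_{l+1-i}$. Since $(k-1-x)_k=(-1)^k(x)_k$, the divided difference on
$\tilde x_0,\dots,\tilde x_{l+1}$ is also $0$. Suppose that (a) and (b) both fail. Then
$x_0<\tilde x_0$ and $x_{l+1}<\tilde x_{l+1}$. For $1\le i\le l$ we have
$x_i+x_{l+1-i}\le2x_l<k$, so $x_i\le\tilde x_i$.

Now replace $x_i$ by $\tilde x_i$ for $i=l+1,l,\dots,0$ in turn. The nodes stay distinct. A step
which moves a node changes the divided difference by $\tilde x_i-x_i$ times a divided difference
on $l+3$ integers. By \eqref{even} each change is nonnegative, and the last is positive. This is
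impossible, since we begin and end with $0$.
\end{pf}

\begin{stmt}{Theorem A}
Each meromorphic solution of \eqref{main} with many poles has differential order at most $l+2$.
If $k-l$ is odd, its differential order is at most $l+1$.
\end{stmt}

\begin{pf}
Apply Lemmas 1, 2 and 3 to the set of all poles of $f$. We may assume that $P$ has least degree
among the nonzero polynomials for which $f$ satisfies \eqref{main}. Then some partial derivative of
$P$ does not vanish identically on $f$, and so does not vanish on $F$. The linearization of
\eqref{main} at $F$ is therefore
$$B\,\Lambda y+\sum_{j=0}^lB_j\,y^{(j)},$$
with $B,B_0,\dots,B_l$ in $L((\zeta))$ and not all zero. Let $\mu$ be the least of the numbers
$\ord B-k$ and $\ord B_j-j$. The terms $Bb_jy^{(j)}$ with $j<k$ do not contribute to the indicial
polynomial, since $\ord B-j>\mu$. So this polynomial has the form in Lemma 4. It vanishes at the
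$n$ integers $x_i$ of Lemma 3, and $x_0<0$. Lemma 4 now gives both assertions.
\end{pf}

\section{The size of a solution between its poles}

From now on $f$ is a transcendental meromorphic solution of \eqref{B}. The letter $C$ denotes
constants, not always the same, which do not depend on the point considered.

Every term of \eqref{B} other than the one in $f^d$ has degree less than $d$. So where $|f|\ge1$,
division by $f^{d-1}$ gives $|f|\le C\max_{0\le j\le k}|f^{(j)}/f|^{d-1}$. By (i),
\begin{equation}\label{clunie}
m(r,f^{(j)})=S(r,f)\qquad(j\ge0).
\end{equation}
At a pole of multiplicity $m'$, a term of degree $e$ and weight $\omega$ has a pole of order
$\omega+e(m'-m)$. The term in $f^d$ would dominate all others if $m'>m$, and $f^{(k)}$ would
dominate if $m'<m$. Hence every pole has multiplicity $m$, and
\begin{equation}\label{count}
m\,\overline N(r,f)=T(r,f)+S(r,f).
\end{equation}

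Put $\beta=0$ if $H=H_0$, and $\beta=1$ otherwise. Let $w$ be a common multiple of
$m,\dots,m+k-1$, and define
$$\lambda(z)=\Bigl(\beta+\sum_{j=0}^{k-1}|f^{(j)}(z)|^{2w/(m+j)}\Bigr)^{1/(2w)}.$$
Away from the poles, $\lambda$ is positive and smooth. (For $\beta=0$, a zero of $\lambda$ would
force $f\equiv0$.) Write $A_j=(\partial H/\partial f^{(j)})(f)$. Counting weights gives
\begin{equation}\label{weights}
|f^{(j)}|\le C\lambda^{m+j}\ \ (j\le k),\qquad |A_j|\le C\lambda^{k-j},\qquad
|\nabla\log\lambda|\le C\lambda .
\end{equation}
Let $\rho(z)$ be the distance from $z$ to the set of poles.

\begin{stmt}{Lemma 5}
$\lambda(z)\le C(\beta+1/\rho(z))$.
\end{stmt}

\begin{pf}
If not, there are points $z_i$ with $\lambda(z_i)\rho(z_i)\to\infty$, and with
$\lambda(z_i)\to\infty$ in case $\beta=1$. Put $R_i=\rho(z_i)/2$, and let $\xi_i$ maximize
$(R_i-|z-z_i|)\lambda(z)$ on the disc $|z-z_i|\le R_i$. Put $\lambda_i=\lambda(\xi_i)$ and
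$\epsilon_i=(R_i-|\xi_i-z_i|)/2$. Then $\lambda_i\ge\lambda(z_i)$ and
$\epsilon_i\lambda_i\to\infty$, and $\lambda\le2\lambda_i$ on $|z-\xi_i|\le\epsilon_i$.

The functions $f_i(\zeta)=\lambda_i^{-m}f(\xi_i+\zeta/\lambda_i)$ are therefore holomorphic and
bounded by $2^m$ on $|\zeta|\le\epsilon_i\lambda_i$. By the theorems of Montel and Liouville, a
subsequence converges locally uniformly to a constant. This constant solves $f^{(k)}=H_0$, and so
is $0$, because $f^d$ occurs in $H_0$. But then
$$1=\beta\lambda_i^{-2w}+\sum_{j<k}|f_i^{(j)}(0)|^{2w/(m+j)}\to0,$$
which is absurd.
\end{pf}

The next lemma does not use the differential equation.

\begin{stmt}{Lemma 6}
As $r\to\infty$ off a set of finite logarithmic measure,
$$\iint_{1<|z|<r}\frac{dx\,dy}{|z|\,\rho(z)}=o(T(r,f)).$$
\end{stmt}

\begin{pf}
Write $T(r)=T(r,f)$, and let $\bar n(t)$ be the number of distinct poles in $|z|\le t$. Let
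$b\ge2$. The points with $\rho(z)\ge|z|/b$ contribute at most $2\pi b\log r$ to the integral. At any
other point, a nearest pole $p$ satisfies $|z|/2\le|p|\le3|z|/2$, $|z-p|\le2|p|/b$ and
$|p|\le re^{1/b}$. The points belonging in this way to one pole contribute at most $6\pi/b$. So the
integral is at most
\begin{equation}\label{split}
2\pi b\log r+6\pi\,\bar n(re^{1/b})/b .
\end{equation}

By (iii), $V(r)=(T(r)-T(1))/\log r$ is nondecreasing and tends to $\infty$. Put $V=V(r)$ and
$r'=r\exp(V^{-1/2})$. Borel's growth lemma [9, Lemma 2.4], applied to $\sqrt V$ as a function of
$\log r$, gives $V(r')\le4V$ off a set of finite logarithmic measure. For such large $r$ we have
$T(r')\le5T(r)$. Take $b=V^{2/3}$. Then
$$\bar n(re^{1/b})\,(V^{-1/2}-V^{-2/3})\le \overline N(r',f)\le 5T(r),$$
so $\bar n(re^{1/b})=O(V^{1/2}T(r))$. Hence \eqref{split} is $O(V^{-1/6}T(r))$.
\end{pf}

\section{The Wronskian; Proofs of Theorems B and C}

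At most poles of a thick set, the Wronskian of the linearization of $E$ has order
$\sum x_i-\binom n2$. If this number were always positive, the Wronskian would have about as many
zeros as $f$ has poles, or more. Lemmas 5 and 6 show that it grows too slowly for that. Here is the
precise form of Theorem B.

\begin{stmt}{Theorem B}
Let $f$ be a transcendental meromorphic solution of \eqref{B}, of differential order $n$, and
suppose that $H=H_0$ or $T(r,f)\ne O(r)$. Then the series $F$ of Lemma 1 can be chosen so that the
integers of Lemma 3 satisfy
\begin{equation}\label{sum}
x_0+x_1+\dots+x_{n-1}\le\binom n2 .
\end{equation}
Its leading coefficient $c_0$ is a balance, and the numbers $s_i=x_i+m$ for $1\le i<n$ are positive
integer indices of $c_0$ which satisfy \eqref{fuchs}.
\end{stmt}

\begin{pf}
Put $h=-E_{n-1}(f)/E_n(f)$. Choose the sequence $\mathcal R$ so that $\beta r=o(T(r,f))$ along it,
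and so that it avoids the exceptional sets in (i), \eqref{clunie}, \eqref{count} and Lemma 6, as well
as the moduli of the poles of $f$ and $h$. This is possible because $T$ is increasing and each
interval $[R,2R]$ with $R$ large contains an admissible radius. By \eqref{count}, the set of all
poles is thick.

\smallskip
\emph{The Wronskian.} Let $\mathcal L_E$ and $\mathcal L$ be the linearizations at $f$ of $E$ and of
\eqref{B}. They have orders $n\le k$ and coefficients in $K$. Divide $\mathcal L$ on the right by
$\mathcal L_E$. The remainder has order less than $n$. Under an embedding from Lemma 2 it
annihilates the $n$ independent series of Lemma 3, so it is zero. Hence every solution of
$\mathcal L_Ey=0$ satisfies
\begin{equation}\label{lin}
y^{(k)}=\sum_{j<k}A_j\,y^{(j)} .
\end{equation}

It follows that a local basis $y_1,\dots,y_n$ of solutions of $\mathcal L_Ey=0$ can be continued
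holomorphically along every path avoiding the poles of $f$. Any two determinations differ by a
constant invertible matrix. For each set $J$ of $n$ elements of $\{0,\dots,k-1\}$, let $|J|$ be the
sum of its elements, and put
$$\omega_J=\det\bigl(y_i^{(j)}\bigr)_{1\le i\le n,\ j\in J},\qquad
U=\sum_J\lambda^{-2|J|}\,|\omega_J|^2 .$$
Let $\omega=\omega_{\{0,\dots,n-1\}}$ be the Wronskian, so that $\omega'/\omega=h$.

Away from the poles of $f$ we have $U>0$, since the $y_i$ are independent solutions of \eqref{lin}.
The derivative of $\omega_J$ is a sum of determinants in which one index is raised by $1$, and an
index $k$ can be removed by \eqref{lin}. With \eqref{weights} this gives
$|\omega_J'|\le C\lambda^{|J|+1}\sqrt U$. Therefore
\begin{equation}\label{grad}
|\nabla\log U|\le C\lambda,\qquad u:=\log\frac{|\omega|}{\sqrt U}\le\binom n2\log\lambda .
\end{equation}
A change of determination multiplies $|\omega|^2$ and $U$ by the same constant. So $u$ and
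$\nabla\log U$ are single-valued.

\smallskip
\emph{The residues of $h$.} At a point where $f$ is finite, $\omega$ is holomorphic. There $h$ has at
most a simple pole, with nonnegative residue.

Near a pole $p$ of $f$, Lemma 5 gives $\lambda\le C/|z-p|$. By \eqref{grad},
$\omega=O(|z-p|^{-C_1})$ along each ray ending at $p$, with an exponent $C_1>0$ independent of $p$.
A multiple pole of $h$ would make $\omega$ grow exponentially along some ray. So $h$ has at most a
simple pole at $p$, and $\operatorname{Re}\res_ph\ge-C_1$.

Let $\Pi_0$ be the set of poles of $f$ at which $\operatorname{Re}\res_ph<1$, and let $\sigma(t)$ be
the real part of the sum of the residues of $h$ in $|z|\le t$. We have shown that
\begin{equation}\label{lower}
\sigma(t)\ge\bar n(t)-(C_1+1)\,\bar n(t,\Pi_0),
\end{equation}
where $\bar n(t,\Pi_0)$ counts the points of $\Pi_0$ in $|z|\le t$.

\smallskip
\emph{An upper bound.} By the residue theorem, for almost all $t$,
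$$\frac{\sigma(t)}t=\frac1{2\pi}\int_0^{2\pi}\operatorname{Re}\bigl(e^{i\phi}h(te^{i\phi})\bigr)\,d\phi
=\frac1{2\pi}\int_0^{2\pi}\frac{\partial}{\partial t}\Bigl(u+\frac12\log U\Bigr)(te^{i\phi})\,d\phi .$$
Fix $r_0>1$ so that $f$ and $h$ have no poles on $|z|=r_0$, and integrate from $r_0$ to
$r\in\mathcal R$. The gradients of $u$ and $\log U$ are $O(1/|z-a|)$ at each singular point $a$, so
the order of integration may be changed. By \eqref{grad},
$$\int_{r_0}^r\frac{\sigma(t)}t\,dt\le C\int_0^{2\pi}\log^+\lambda(re^{i\phi})\,d\phi
+C\iint_{r_0<|z|<r}\frac{\lambda}{|z|}\,dx\,dy+O(1).$$
The first term on the right is $o(T(r,f))$ by \eqref{clunie}. The second is
$O(\beta r)+o(T(r,f))$ by Lemmas 5 and 6. So the right side is $o(T(r,f))$ along $\mathcal R$.
Comparing with \eqref{lower} and \eqref{count}, we find that $\Pi_0$ is thick.

\smallskip
\emph{Conclusion.} Apply Lemmas 1, 2 and 3 to $\Pi_0$. The orders $x_i$ are distinct, so the
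Wronskian of $Y_0,\dots,Y_{n-1}$ has order exactly
$$\kappa=x_0+\dots+x_{n-1}-\binom n2 .$$
Its logarithmic derivative is $h(F)$, which therefore has residue $\kappa$. By Lemma 2,
$\res_ph=\kappa$ for some $p\in\Pi_0$. Thus the integer $\kappa$ is less than $1$, which is
\eqref{sum}.

Since $F$ solves \eqref{B}, the series $c_0\zeta^{-m}$ solves $f^{(k)}=H_0$. This is a polynomial
equation of degree $d$ for $c_0$ over $\C$, so $c_0$ lies in $\C$ and is a balance. The terms of
$H-H_0$ do not contribute to the indicial polynomial of the linearization at $F$. Hence the
$x_i+m$ are indices of $c_0$, and they are positive for $i\ge1$ by Lemma 3. Finally, $x_0=-m-1$
turns \eqref{sum} into \eqref{fuchs}.
\end{pf}

\begin{stmt}{Theorem C}
In the situation of Theorem B, suppose that $H_0$ involves only $f,\dots,f^{(l)}$, where $l<k$, and
that $n>l+1$. Then $n=l+2$, the number $k-l$ is even, and
\begin{equation}\label{bound}
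k\le l(m+1)+2 .
\end{equation}
Moreover $k=3$ if $l=1$, and $k<(l+1)^3$ if $l\ge2$.
\end{stmt}

\begin{pf}
Take $F$ as in Theorem B. The indicial polynomial of the linearization of \eqref{B} at $F$ is
$(x)_k+a(x)$ with $\deg a\le l$. By Lemma 4, $n=l+2$ and $k-l$ is even. Recall that $x_0=-m-1$ and
$x_i\ge i-m$ for $i\ge1$.

In case (a) of Lemma 4, inequality \eqref{sum} gives
$$k-1+\binom{l+1}2-lm\le\binom{l+2}2,$$
which is \eqref{bound}. In case (b) it gives
$$\frac{3k}2+\binom l2-lm-1\le\binom{l+2}2 .$$
Thus $k\le\frac23\bigl(l(m+2)+2\bigr)$, which implies \eqref{bound} because $m\ge1$.

Now let $l\ge1$. If $H_0$ were a multiple of $f^d$, then $a(x)$ would be constant, and Lemma 4 would
give $n\le2$. So $H_0$ has a term $f^{(j_1)}\cdots f^{(j_e)}$ with $e\le d-1$. Its weight is $dm$, so
$$m\le(d-e)m=j_1+\dots+j_e\le(d-1)l=kl/m .$$
Hence $m^2\le kl$.

If $l=1$, then $k$ is odd, so its divisor $m$ is odd, and $m^2\le k\le m+3$. This forces $m=1$ and
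$k=3$. In general, \eqref{bound} gives $\sqrt k\,(\sqrt k-l^{3/2})\le l+2$. For $k\ge(l+1)^3$ the
left side is greater than $(l+1)^3-l(l+1)^2=(l+1)^2$, which exceeds $l+2$. Therefore $k<(l+1)^3$.
\end{pf}

\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item M. J. Ablowitz and A. Zeppetella, Explicit solutions of Fisher's equation for a special wave
speed, \emph{Bull. Math. Biol.} 41 (1979), 835--840.
\item M. Brunella, Courbes enti\`eres et feuilletages holomorphes, \emph{Enseign. Math.} 45 (1999),
195--216.
\item A. Eremenko, Meromorphic solutions of equations of Briot--Bouquet type, \emph{Teor. Funktsii
Funktsional. Anal. i Prilozhen.} 38 (1982), 48--56.
\item A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation,
\emph{J. Math. Phys. Anal. Geom.} 2 (2006), 278--286.
\item A. Eremenko, L. W. Liao and T. W. Ng, Meromorphic solutions of higher order Briot--Bouquet
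differential equations, \emph{Math. Proc. Cambridge Philos. Soc.} 146 (2009), 197--206.
\item A. Eremenko, T. W. Ng and T. Zhang, Entire solutions of higher order Briot--Bouquet equations,
arXiv:2610.20438.
\item P. X. Gallagher, Some algebraic differential equations with few transcendental solutions,
arXiv:1401.2789.
\item A. Guillot, Meromorphic vector fields with single-valued solutions on complex surfaces,
\emph{Adv. Math.} 354 (2019), 106742.
\item W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.
\item A. Hurwitz, Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation
diff\'erentielle alg\'ebrique, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 6 (1889), 327--332.
\item D. Marques, Eremenko's conjecture on higher-order Briot--Bouquet equations, arXiv:2610.19243.
\item M. McQuillan, Diophantine approximations and foliations, \emph{Publ. Math. IH\'ES} 87 (1998),
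121--174.
\item M. Musette and R. Conte, Analytic solitary waves of nonintegrable equations, \emph{Physica D}
181 (2003), 70--79.
\item K. Nishioka, A note on the transcendency of Painlev\'e's first transcendent, \emph{Nagoya
Math. J.} 109 (1988), 63--67.
\item L. Zalcman, Normal families: new perspectives, \emph{Bull. Amer. Math. Soc.} 35 (1998),
215--230.
\item J. Zhang and L. W. Liao, Admissible meromorphic solutions of algebraic differential equations,
\emph{J. Math. Anal. Appl.} 397 (2013), 225--232.
\end{enumerate}
\end{document}
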